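\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ox}{\otimes}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CID}{C_{\mathrm{ID}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\DTC}{DTC}

\begin{document}
\title{Identification capacity of noisy quantum channels beyond entanglement breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the identification of classical messages over memoryless quantum channels, allowing both entangled code words and incompatible tests. At low noise the capacity of this task is known to equal the entanglement-assisted capacity, but at high noise the known converses do not meet the achievable rate. We prove that the identification capacity equals the Holevo information for every channel that is strictly dominated by a measurement in the completely less noisy order. Such channels need not break entanglement. They include the qubit depolarizing channel for $p>(7-\sqrt{13})/6\approx0.566$, the $d$-dimensional depolarizing channel up to a signal weight of about $1/\sqrt{2d}$, and every channel with full-rank Choi matrix followed by sufficiently high loss. The converse covers the output set at two scales. For exponentially small errors, all inputs can be replaced by mixtures of $\exp(\mathrm{poly}(n))$ fixed states. For fixed small errors, we refine this covering using the square roots of the output states.
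\end{abstract}

\section{Introduction}
\subsection{Background and previous work}

\IEEEPARstart{A}{receiver} who has to decode a message sent through $n$ uses of a noisy channel can cope with exponentially many messages. Ahlswede and Dueck \cite{AD} discovered that this number becomes doubly exponential if the receiver only tests whether the message equals one of their own choosing. For classical channels the second-order exponent is Shannon's capacity. L\"ober \cite{Loeber} formulated this \emph{identification} task for a quantum channel $\cN:A\to B$.

\begin{definition}
An $(n,N,\lambda_1,\lambda_2)$ \emph{identification (ID) code} consists of states $\rho_m$ on $A^n$ and operators $0\le D_m\le\one$ on $B^n$, $m\in[N]$, such that for all $m\ne m'$,
\begin{equation}
\Tr\cN^{\ox n}(\rho_m)D_m\ge1-\lambda_1,\quad \Tr\cN^{\ox n}(\rho_m)D_{m'}\le\lambda_2 .
\end{equation}
It is \emph{simultaneous} if all $D_m$ are coarse-grainings of one measurement. With $N(n,\lambda_1,\lambda_2)$ the largest code size,
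\begin{equation}
\CID(\cN):=\inf_{\lambda_1,\lambda_2>0}\liminf_{n\to\infty}\frac1n\log\log N(n,\lambda_1,\lambda_2),
\end{equation}
and $\CID^{\rm sim}$ is defined likewise for simultaneous codes.
\end{definition}

For every channel, the transmission capacity $C$ and the entanglement-assisted capacity $C_E$ give the bounds
\begin{equation}\label{eq:known}
C(\cN)\le\CID^{\rm sim}(\cN)\le\CID(\cN)\le C_E(\cN).
\end{equation}
The first is due to L\"ober \cite{Loeber}. The last was recently proved by Singh \cite{Singh2}, following the converses in \cite{APW,YBD,Singh1}. Channels with classical input have $\CID=C$ \cite{AW}. In contrast, $\CID=C_E$ for the noiseless qubit \cite{Winter04} and for all channels of sufficiently low noise \cite{HW,Singh2}.

The high-noise regime with quantum input has remained open, even for the qubit depolarizing channel $\rho\mapsto(1-p)\rho+p\one/2$. Ye, Bergh and Datta \cite{YBD} showed that its ID capacity is $C$ when the receiver is restricted to complete product measurements. Without that restriction, the converses above stay larger than $C$. The obstacle is the input. Approximating all states on $A^n$ takes doubly exponentially many points, and the resolvability argument of \cite{AW} has to pay for them. L\"ober's converse simply assumes that $\exp(e^{o(n)})$ input states suffice (see \cite[Sect.~1]{Winter04}).

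\subsection{Motivation and problem setting}

Our approach comes from the study of deterministic identification by Colomer, Deppe, Boche and Winter \cite{CDBW}. They bound a code by a Euclidean covering of the \emph{square roots} of its outputs. They also separate the error exponents from the block length, so that the exponents fix the scale of the covering. Their code words are product states, and the covering is done letter by letter. Here we carry both ideas over to entangled code words and doubly exponential codes, for the following channels.

\begin{definition}\label{def:dom}
A measurement $\cZ$ on $A$ with finitely many outcomes, viewed as a channel, \emph{dominates} $\cN$ if
\begin{equation}\label{eq:dom}
D\bigl(\cN(\rho)\|\cN(\sigma)\bigr)\le D\bigl(\cZ(\rho)\|\cZ(\sigma)\bigr)
\end{equation}
for all finite-dimensional systems $F$ and all states $\rho,\sigma$ on $AF$, where the channels act on $A$. We then call $\cN$ \emph{dominated}. It is \emph{strictly dominated} if $\cN=(1-\delta)\cN_0+\delta\,\omega\Tr(\cdot)$ for some dominated channel $\cN_0$, state $\omega$ and $0<\delta<1$.
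\end{definition}

Condition \eqref{eq:dom} is the completely less noisy order, cf.~\cite{HRS}. An entanglement-breaking channel satisfies it trivially, because it factors through a measurement. Our interest is in dominated channels that have no such factorization.

The main result, Theorem~\ref{thm:main}, is that every strictly dominated channel has
\begin{equation}
\CID(\cN)=\CID^{\rm sim}(\cN)=C(\cN)=\chi(\cN),
\end{equation}
where $\chi$ is the single-letter Holevo information. For instance, let a qubit be depolarized with parameter $p$ and then delivered with probability $\tau$, losses being flagged. With $h_2$ the binary entropy, we obtain
\begin{equation}\label{eq:headline}
\CID=\tau\bigl(\log2-h_2(p/2)\bigr)\quad\text{if }\ 3\tau(1-p)^2<p .
\end{equation}
This channel breaks entanglement only for $p\ge2/3$, whatever $\tau>0$ is, whereas \eqref{eq:headline} reaches arbitrarily small $p$. At $p=0.6$ and $\tau=1$, it gives $0.119$ bits, against $0.294$ bits from the upper bound in \eqref{eq:known}. We do not obtain a formula for all channels; Section~\ref{sec:conclusions} lists what is left open.

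\subsection{Outline}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:inputs} proves a form of L\"ober's assumption for every product measurement. Section~\ref{sec:bounds} uses it to bound the ID rate, first for exponentially small errors and then for fixed ones. Section~\ref{sec:discussion} gives a criterion for domination and works out the examples, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

The systems $A$ and $B$ are finite-dimensional, and logarithms are natural. We write $S$ for the von Neumann entropy, $D$ for the relative entropy, and $B_{-j}$ for all of $B_1,\dots,B_n$ except $B_j$. The \emph{lossy version} of a channel is $\cN^{(\tau)}:=\tau\cN\oplus(1-\tau)|e\rangle\langle e|\Tr(\cdot)$, with an orthogonal flag $|e\rangle$. It has $\chi(\cN^{(\tau)})=\tau\chi(\cN)$. The \emph{dual total correlation} \cite{Han} of a state $\nu$ on $B^n$ is
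\begin{equation}
\DTC(\nu):=S(B^n)-\sum_j S(B_j|B_{-j}).
\end{equation}
Post-processing preserves domination, and domination has the following consequences.

\begin{lemma}\label{lem:dom}
If $\cZ$ dominates $\cN$, then (a) $\cZ^{\ox n}$ dominates $\cN^{\ox n}$; (b) $C(\cN)=\chi(\cN)$; and (c) every output $\nu$ of $\cN^{\ox n}$ has $\DTC(\nu)\le n\chi(\cN)$.
\end{lemma}
\begin{proof}
For (a), exchange one site at a time, including the others in $F$. Mutual information is a relative entropy, so (a) allows us to replace outputs $B_k$ by measurement outcomes $Z_k$ on one side of it. For an input ensemble with label $X$,
\[
I(X:B^n)\le\sum_jI(XB_{<j}:B_j)\le\sum_jI(XZ_{<j}:B_j).
\]
Each term on the right is the Holevo information of an ensemble for one use of $\cN$, which proves (b). In the same way,
\[
\DTC(\nu)\le\sum_jI(B_{-j}:B_j)\le\sum_jI(Z_{-j}:B_j)\le n\chi .\qedhere
\]
\end{proof}

\begin{lemma}[From \cite{CG,CT}]\label{lem:soft}
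For every channel $\cN$ and $\epsilon>0$ there is $c>0$ such that the following holds for large $n$. Every finite ensemble of states on $A^n$, with mean $\rho'$, has $r=\lceil e^{n(C(\cN)+\epsilon)}\rceil$ members (repetitions allowed) whose average $\hat\rho$ satisfies $\|\cN^{\ox n}(\hat\rho-\rho')\|_1\le2e^{-cn}$.
\end{lemma}
\begin{proof}
Let $I_\alpha$ be the sandwiched R\'enyi mutual information of the output ensemble. Cheng and Gao \cite{CG} show that, for $1<\alpha<2$ and $r$ independent samples, the expected norm is at most $2\exp[\frac{\alpha-1}{\alpha}(I_\alpha-\log r)]$. Cheng and Tomamichel \cite{CT} show that $\lim_{\alpha\downarrow1}\lim_n\frac1n\sup I_\alpha=C(\cN)$, the supremum being over all ensembles. Take $\alpha$ close to $1$.
\end{proof}

We also use the Alicki--Fannes--Winter inequality \cite{Winter16}. If $|B|=b$ and two states on $BG$ have trace distance at most $x$, their values of $S(B|G)$ differ by at most
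\begin{equation}\label{eq:afw}
f_b(x):=2x\log b+(1+x)\log(1+x)-x\log x .
\end{equation}
This function is concave and increasing, and $f_b(0)=0$.

Measurement outcomes will be placed on the torus $\TT^n=(\RR/\mathbb Z)^n$. Its Euclidean distance satisfies $|u-v|\le\sqrt n/2$, and we identify functions on it with periodic functions on $\RR^n$. For probability measures on $\TT^n$, let
\[
W(\mu,\nu):=n^{-1/2}\min\{\EE|U-U'|:U\sim\mu,\ U'\sim\nu\}.
\]
Write $H(\mu)$ for the differential entropy and $J(\mu)=\int|\nabla\mu|^2/\mu$ for the Fisher information. Let $\mu_s$ be the law of $U+\sqrt s\,\xi$, with $U\sim\mu$ and $\xi$ an independent standard Gaussian.

The following facts are standard \cite{BGL}. We have $W(\mu,\mu_s)\le\sqrt s$, and $\log\mu_s(u)+|u|^2/2s$ is convex. The function $J(\mu_s)$ is non-increasing in $s$ and at most $n/s$, and $\frac{d}{ds}H(\mu_s)=\frac12J(\mu_s)$. If a mixture $p=\sum_x\pi_xp^x$ has smooth positive components, expanding the square gives
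\begin{equation}\label{eq:relfisher}
\sum_x\pi_x\int\Bigl|\nabla\log\frac{p^x}{p}\Bigr|^2p^x=\sum_x\pi_xJ(p^x)-J(p),
\end{equation}
and likewise for continuous mixtures. Finally, in the spirit of \cite{PW},
\begin{equation}\label{eq:entcont}
|H(\mu_s)-H(\nu_s)|\le n\sqrt{W(\mu,\nu)/s}.
\end{equation}
To see this, take an optimal coupling, let $\Delta$ be a shortest vector from $U$ to $U'$, and let $p_t$ be the density of $U_t=U+t\Delta+\sqrt s\,\xi$. Then $\frac d{dt}H(p_t)=-\EE\langle\nabla\log p_t(U_t),\Delta\rangle$. Now apply the Cauchy--Schwarz inequality with $J(p_t)\le n/s$ and $\EE|\Delta|^2\le nW(\mu,\nu)$.

\section{Reducing the input alphabet}\label{sec:inputs}

This section has two parts. In \ref{ssec:simple} we approximate any smoothed distribution by a mixture of simple ones, with almost no increase of Fisher information. In \ref{ssec:lift} we show that this control allows the components to be prepared from quantum inputs. Decompositions of this general kind go back to Austin \cite{Austin} and Eldan \cite{Eldan}. Our components need not be close to product measures; they only have to have short descriptions.

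\subsection{Mixtures of simple distributions}\label{ssec:simple}

Let $\cG_n(\Lambda,T)$ be the set of laws of $Y_t$, $1\le t\le T$, where
\begin{equation}\label{eq:langevin}
dY_t=\nabla G(Y_t)\,dt+\sqrt2\,dB_t .
\end{equation}
Here $B_t$ is Brownian motion, $Y_0$ is any fixed point of $\TT^n$, and $G$ is any smooth function on $\TT^n$ with $\|\nabla^2G\|\le\Lambda$ in operator norm. The gradient vanishes at a maximum of $G$, so $|\nabla G|\le\Lambda\sqrt n/2$.

\begin{lemma}\label{lem:net}
For all $\Lambda,T,\kappa>0$ there is $K$ such that, for every $n\ge2$, the set $\cG_n(\Lambda,T)$ is covered by $\exp(n^K)$ balls of $W$-radius $\kappa$.
\end{lemma}
\begin{proof}
Lift \eqref{eq:langevin} to $\RR^n$ with $Y_0\in[0,1]^n$, and let $c_1$ denote constants depending only on $\Lambda$ and $T$. By Gr\"onwall's inequality, the Euler scheme with $m$ steps approximates $Y_t$ in $L^2$ to within $c_1\sqrt{n/m}$. Its endpoint is $\Phi(\xi)$, with $\xi$ standard Gaussian in $\RR^{mn}$. The map $\Phi$ is Lipschitz with constant $L=\sqrt{2T}e^{\Lambda T}$, and $\EE|\Phi|^2\le c_1n$.

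The Jacobian of $\Phi$ has rank at most $n$, so its squared Hilbert--Schmidt norm is at most $nL^2$. Truncating the Hermite expansion of $\Phi$ at degree $k$ therefore causes an $L^2$ error of at most $L\sqrt{n/k}$. Choose $m$ and $k$, independently of $n$, to make both errors at most $\kappa\sqrt n/3$. The truncated maps lie in a ball of radius $\sqrt{c_1n}$ in a fixed Hilbert space of dimension $n\binom{mn+k}{k}$. A volume argument gives a $\kappa\sqrt n/3$-net of that ball of the required size.
\end{proof}

\begin{lemma}\label{lem:mixture}
For all $s,\epsilon,\kappa>0$ there are $\Lambda,T$ with the following property. For every $n$ and every distribution $P$ on $\TT^n$, there is a finite mixture $\bar\mu=\sum_x\pi_x\mu^x$ of elements of $\cG_n(\Lambda,T)$ with
\begin{equation}
W(\bar\mu,P_s)\le\kappa,\qquad\sum_x\pi_xJ(\mu^x)\le J(P_s)+\epsilon n .
\end{equation}
\end{lemma}
\begin{proof}
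Put $p=P_s$. Let $\beta>0$ and $0<a\le s/4$, and set $\theta=1-2a/s$ and $b=\theta a/2$. Since $J(p)\le n/s$, whenever $\beta$ and $a$ are small enough in terms of $s$ and $\epsilon$,
\begin{equation}\label{eq:small}
\theta^{-2}\bigl(\sqrt{J(p)}+\beta\sqrt n\bigr)^2\le J(p)+\epsilon n/4 .
\end{equation}
Let $\mathcal F$ be the set of $\beta\sqrt n$-Lipschitz functions $\varphi$ on $\TT^n$ with $\varphi(0)=0$ and $\varphi+|u|^2/2s$ convex. It is convex, and compact in the uniform norm. We first treat a single $\varphi\in\mathcal F$.

\emph{Step 1: a potential with bounded Hessian.} The function $G=\log p+\varphi$ becomes convex after adding $|u|^2/s$. Its Moreau envelope
\[
G_a(u)=\min_{w\in\RR^n}\bigl\{G(w)+|u-w|^2/2a\bigr\}
\]
is periodic and has a gradient that is Lipschitz with constant $\Lambda:=1/a$. Moreover $\nabla G_a(u)=(u-w)/a$ is a subgradient of $G$ at the minimizer $w$ \cite{RW}. Applying the semiconvexity of $G$ at $w$ and at $u$, respectively, we find almost everywhere
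\begin{equation}\label{eq:moreau}
b\,|\nabla G_a|^2\le G-G_a\le b\,\theta^{-2}|\nabla G|^2 .
\end{equation}
Let $q\propto e^{G_a}$. As $D(q\|p)+D(p\|q)\ge0$, the function $G_a-\log p=\varphi-(G-G_a)$ has at least as large a mean under $q$ as under $p$. With \eqref{eq:small} and \eqref{eq:moreau}, this gives
\begin{equation}\label{eq:q}
bJ(q)-\EE_q\varphi\le b\bigl(J(p)+\epsilon n/4\bigr)-\EE_p\varphi .
\end{equation}
A slight mollification makes $G_a$ smooth, keeps the Hessian bound, and preserves \eqref{eq:q} with $\epsilon/2$ in place of $\epsilon/4$.

\emph{Step 2: starting from a point.} Let $\mu^{y,t}$ be the law at time $t$ of \eqref{eq:langevin} with potential $G_a$ and $Y_0=y$. Draw $y\sim q$. Stationarity gives $\EE_y\mu^{y,t}=q$. By entropy dissipation \cite{BGL} and \eqref{eq:relfisher},
\[
\frac d{dt}\EE_yD(\mu^{y,t}\|q)=J(q)-\EE_yJ(\mu^{y,t}).
\]
By Girsanov's theorem, $\mu^{y,1}$ has relative entropy at most $\Lambda^2n/16$ with respect to the law of $y+\sqrt2\,\xi$, whose density is at most $e^n$. Since $H(q)\le0$,
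\[
\EE_yD(\mu^{y,1}\|q)=H(q)-\EE_yH(\mu^{y,1})\le(\Lambda^2+1)n .
\]
With $T=1+4(\Lambda^2+1)/\epsilon$, some $t\in[1,T]$ thus has $\EE_yJ(\mu^{y,t})\le J(q)+\epsilon n/4$. Averaging over $y$ and using \eqref{eq:q}, we find $\mu\in\cG_n(\Lambda,T)$ with
\[
bJ(\mu)+\EE_p\varphi-\EE_\mu\varphi\le b\bigl(J(p)+3\epsilon n/4\bigr).
\]

\emph{Step 3: all $\varphi$ at once.} The left-hand side is affine and continuous in $\varphi$. By the minimax theorem \cite{Fan}, one finite mixture satisfies, for all $\varphi\in\mathcal F$,
\begin{equation}\label{eq:minimax}
b\sum_x\pi_xJ(\mu^x)+\EE_p\varphi-\EE_{\bar\mu}\varphi\le b\bigl(J(p)+\epsilon n\bigr).
\end{equation}
The choice $\varphi=0$ gives the Fisher information bound. If $g$ is $1$-Lipschitz on $\TT^n$, then
\[
\varphi(u)=\max_{w\in\RR^n}\{\beta\sqrt n\,g(w)-|u-w|^2/2s\}
\]
belongs to $\mathcal F$ up to an additive constant, and $0\le\varphi-\beta\sqrt n\,g\le s\beta^2n/2$. Dropping the first term of \eqref{eq:minimax} and using Kantorovich duality,
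\[
W(\bar\mu,p)\le\frac{a(1/s+\epsilon)}{2\beta}+\frac{s\beta}2 .
\]
This is at most $\kappa$ if we choose first $\beta$ and then $a$ small.
\end{proof}

\subsection{From distributions back to states}\label{ssec:lift}

Fix a measurement $\cZ$ with $k$ nonzero POVM elements $M_z$, and identify its outcomes with equally spaced points of $\TT$. Let $P^\rho$ be the outcome distribution of $\cZ^{\ox n}$ on the state $\rho$. Let $\gamma_v$ be the density of $\sqrt v\,\xi$ on $\TT$, and put $c(v)=\max\gamma_v/\min\gamma_v$, which is non-increasing in $v$. The next proof repairs a state one site at a time, a device also used in \cite{CT}.

\begin{lemma}\label{lem:lift}
Let $P^\rho_v=\sum_x\pi_xp^x$ be a finite mixture of smooth positive densities with $\sum_x\pi_xJ(p^x)\le J(P_v^\rho)+\epsilon n$. Then there are states $\rho^x$ on $A^n$ with
\begin{equation}
\sum_x\pi_xW\bigl(P^{\rho^x}_v,p^x\bigr)\le\bigl(c(v)\epsilon\bigr)^{1/4}.
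\end{equation}
\end{lemma}
\begin{proof}
Put $p=P^\rho_v$ and $M(u)=\sum_z\gamma_v(u-z)M_z$. Define the isometry $V:A\to L^2(\TT;A)$ by $(V\psi)(u)=M(u)^{1/2}\psi$. For a purification $\psi$ of $\rho$, the vector $\Psi=V^{\ox n}\psi$ has position law $p$. Hence $\Psi^x=\sqrt{p^x/p}\,\Psi$ is a unit vector with position law $p^x$.

Let $\Pi_j$ be $VV^\dagger$ on site $j$. It fixes $g\Psi$ for every bounded function $g$ that does not depend on $u_j$. Optimizing over $g$,
\begin{align*}
\delta_{x,j}:=\|(\one-\Pi_j)\Psi^x\|^2&\le\EE_p\operatorname{Var}\bigl(\sqrt{p^x/p}\,\big|\,U_{-j}\bigr)\\
&\le c(v)\,\EE_p\bigl(\partial_j\sqrt{p^x/p}\bigr)^2 .
\end{align*}
The last step is the Poincar\'e inequality on $\TT$. It applies because the conditional density of $U_j$ is a mixture of translates of $\gamma_v$, and so lies between $\min\gamma_v$ and $\max\gamma_v$. By \eqref{eq:relfisher}, $\sum_{x,j}\pi_x\delta_{x,j}\le c(v)\epsilon n/4$.

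For a fixed state $\rho_0$, define the channel
\[
\mathcal R(\omega)=V^\dagger\omega V+\Tr[(\one-VV^\dagger)\omega]\,\rho_0,
\]
and let $\rho^x$ be the $A^n$-marginal of $\mathcal R^{\ox n}(\Psi^x)$. Then $P_v^{\rho^x}$ is the position law obtained from $\Psi^x$ by applying $V\mathcal R(\cdot)V^\dagger$ to every site.

Apply these channels one after another. On $\Psi^x$ itself the $j$-th channel changes the state by at most $2\sqrt{\delta_{x,j}}$ in trace distance, by the gentle measurement lemma. The channels on the other sites commute with it and cannot increase this distance. Step $j$ also preserves the joint marginal of the other sites. The position laws before and after it can thus be coupled to agree outside $j$, and to differ at $j$ with probability at most $2\sqrt{\delta_{x,j}}$.

After gluing these couplings and averaging over $x$, the expected fraction of differing coordinates is at most $\sqrt{c(v)\epsilon}$. Jensen's inequality gives the claim.
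\end{proof}

\begin{theorem}\label{thm:inputs}
For every measurement $\cZ$ and $\epsilon>0$ there is $K$ with the following property. For each $n\ge2$ there is a set $\mathcal A_n$ of at most $\exp(n^K)$ states on $A^n$ such that every state $\rho$ on $A^n$ has a mixture $\rho'$ of elements of $\mathcal A_n$ with
\begin{equation}
D(P^\rho\|P^{\rho'})\le\epsilon n .
\end{equation}
\end{theorem}
\begin{proof}
Let $\delta>0$ be small, and put
\[
s_0=\delta^2,\quad\epsilon_1=\frac{\delta^4}{c(s_0)},\quad\ell=\Bigl\lceil\frac3{s_0\epsilon_1}\Bigr\rceil,\quad r=\frac{s_0}{2\ell}.
\]
Write $P=P^\rho$. Since $0\le J(P_s)\le n/s_0$ for $s\ge s_0$, one of the values $s=s_0+2ri$, $0\le i<\ell$, satisfies
\begin{equation}\label{eq:flat}
J(P_s)\le J(P_{s+2r})+\epsilon_1n/3 .
\end{equation}
Choose $\kappa\le\delta$ with $4\sqrt\kappa\,r^{-3/2}\le\epsilon_1/3$, and apply Lemma~\ref{lem:mixture} with parameters $s,\epsilon_1/3,\kappa$. As $s$ has only $\ell$ possible values, $\Lambda$ and $T$ can be taken to depend only on $\delta$.

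An optimal coupling of $\bar\mu$ with $P_s$ yields a decomposition $P_s=\sum_x\pi_x\nu^x$ with $\sum_x\pi_xW(\nu^x,\mu^x)\le\kappa$. Put $p^x=\nu^x_{2r}$. The monotonicity of $J$ and \eqref{eq:entcont} give
\begin{align*}
\tfrac r2J(p^x)&\le H(\nu^x_{2r})-H(\nu^x_r)\\
&\le\tfrac r2J(\mu^x)+2n\sqrt{W(\nu^x,\mu^x)/r}.
\end{align*}
Averaging and using \eqref{eq:flat}, we get $\sum_x\pi_xJ(p^x)\le J(P_{s+2r})+\epsilon_1n$. Lemma~\ref{lem:lift} thus applies with $v=s+2r\in[s_0,2s_0]$. The resulting states satisfy
\[
\sum_x\pi_xW(P^{\rho^x},\mu^x)\le\sqrt v+\delta+\sqrt{2r}+\kappa\le5\delta .
\]

Take the $\delta$-net of $\cG_n(\Lambda,T)$ from Lemma~\ref{lem:net}. For each net point $g$, fix a state $\omega_g$ that minimizes $W(P^\omega,g)$ over all states $\omega$. These states do not depend on $\rho$. If $g(x)$ is a net point within $\delta$ of $\mu^x$, then
\[
W(P^{\omega_{g(x)}},\mu^x)\le2\delta+W(P^{\rho^x},\mu^x).
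\]
Hence $\rho''=\sum_x\pi_x\omega_{g(x)}$ has $W(P^{\rho''},P)\le7\delta+\kappa+\sqrt s\le10\delta$. In particular, there is a coupling of $Z\sim P$ and $Z'\sim P^{\rho''}$ that differ in at most $10k\delta n$ positions on average.

Let $\mathcal A_n$ consist of the states $\omega_g$ after each site is replaced, with probability $\delta$, by the maximally mixed state. Let $\rho'$ be $\rho''$ after the same noise. On outcomes this noise acts as the kernel $Q(z|z')=(1-\delta)1_{z=z'}+\delta m_z$, where $m_z=\Tr M_z/|A|>0$. By data processing,
\begin{align*}
D(P\|P^{\rho'})&\le\EE\log\frac{\Pr(Z|Z')}{Q^n(Z|Z')}\\
&\le n\log\frac1{1-\delta}+10k\delta n\log\frac1{\delta\min_zm_z}.
\end{align*}
This is at most $\epsilon n$ for small $\delta$.
\end{proof}

\section{Bounding the identification rate}\label{sec:bounds}

In \ref{ssec:coarse} we cover the output set at the coarse scale that corresponds to a positive error exponent. In \ref{ssec:roots} we bound the dimension occupied by square roots of outputs. The two are combined in \ref{ssec:capacity} to give the capacity.

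\subsection{Exponentially small errors}\label{ssec:coarse}

\begin{lemma}\label{lem:coarse}
Let $\cN$ be dominated and $\epsilon,\gamma>0$. For large $n$, every finite family of inputs on $A^n$ can be split into at most $\exp(e^{n(\chi(\cN)+\epsilon)})$ classes such that $I(M:B^n)\le\gamma n$ whenever the input label $M$ is uniform on one class.
\end{lemma}
\begin{proof}
Let $b=|B|$. Take $c$ and $r$ from Lemma~\ref{lem:soft} with parameter $\epsilon/2$, and recall that $C=\chi$. Put $a=\min\{c,\gamma/2\}$. Apply Theorem~\ref{thm:inputs} to the dominating measurement, with a parameter $\epsilon'>0$ such that $\epsilon'\log b\le a\gamma/4$.

Given an input $\rho$, let $\sigma$ and $\bar\nu$ be the outputs of $\rho$ and of its mixture $\rho'$. By Lemma~\ref{lem:dom}(a), $D(\sigma\|\bar\nu)\le\epsilon'n$. Some average of $r$ elements of $\mathcal A_n$ has an output $\hat\nu$ with $\|\hat\nu-\bar\nu\|_1\le2e^{-cn}$. Assign $\rho$ to the class labelled by $\zeta=(\hat\nu+b^{-n}\one)/2$. There are at most $\exp(rn^K)$ labels. The Holevo information of a class is at most its average divergence from any fixed state, so it remains to show $D(\sigma\|\zeta)\le\gamma n$.

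Round the eigenvalues of $\zeta$ up to integer powers of $e$. This gives $\zeta\le\zeta'\le e\zeta$, where $\zeta'$ has $O(n)$ distinct eigenvalues. Let $\tilde\sigma$ be the pinching of $\sigma$ with respect to $\zeta'$, and let $\Pi$ project onto the strictly positive part of $\tilde\sigma-e^{an}\zeta'$. Put $w=\Tr\tilde\sigma\Pi=\Tr\sigma\Pi$. By the pinching inequality,
\begin{align*}
D(\sigma\|\zeta)&\le D(\tilde\sigma\|\zeta')+O(\log n)\\
&\le an+w\log(2b^n)+O(\log n).
\end{align*}
On the other hand $\Tr\zeta\Pi\le e^{-an}$, so $\Tr\bar\nu\Pi\le4e^{-an}$. Data processing gives $\epsilon'n\ge w(an-\log4)-\log2$, that is, $w\le\epsilon'/a+o(1)$. Therefore $D(\sigma\|\zeta)\le(3\gamma/4+o(1))n$.
\end{proof}

This already settles the analogue of the Stein regime of \cite{CDBW}, in which only the error of second kind is exponentially small. Strictness is not needed for it.

\begin{theorem}\label{thm:stein}
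Let $\cN$ be dominated, $\lambda_1<1$ and $E,\epsilon>0$. For large $n$, every $(n,N,\lambda_1,e^{-nE})$ ID code satisfies
\begin{equation}
\frac1n\log\log N\le\chi(\cN)+\epsilon .
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:coarse} with $\epsilon/2$ and $\gamma<(1-\lambda_1)E$. On a class of size $L$, consider the test $\sum_m|m\rangle\langle m|\ox D_m$. It accepts the joint state of $MB^n$ with probability at least $1-\lambda_1$, and the product of its marginals with probability at most $e^{-nE}+1/L$. Hence
\[
\gamma n\ge-(1-\lambda_1)\log(e^{-nE}+1/L)-\log2 .
\]
For large $n$ this forces $L\le e^{nE}$. Multiplying by the number of classes completes the proof.
\end{proof}

\begin{remark}
The bound is tight as $E\to0$. Any rate below $\chi$ is achieved with positive error exponents by applying the construction of \cite{AD} to a transmission code with exponentially small error \cite{Hayashi}.
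\end{remark}

\subsection{Covering the square roots}\label{ssec:roots}

For fixed errors we have to bound the size of each class more carefully. We regard an operator $X$ on $B^n$ as the vector $|X\rangle=(X\ox\one)\sum_i|i\rangle|i\rangle$ in $B^nG$, where $G\cong B^n$. Its marginals are $XX^\dagger$ and $(X^\dagger X)^T$. In particular, each rotated square root $\rho^{1/2+\ii u}$, $u\in\RR$, purifies $\rho$.

The following inequality is a Hilbert--Schmidt companion of the recovery bound in \cite{JRSWW}. We prove it by Petz's resolvent method, as developed in \cite{CV}.

\begin{lemma}\label{lem:petz}
Let $\rho,\nu$ be invertible states on a bipartite system, with marginals $\rho',\nu'$ on the first part. For the probability density $\beta_0(u)=\pi/(2\cosh^2\pi u)$,
\begin{multline}
\int\beta_0(u)\bigl\|\rho^{\frac12+\ii u}-\rho'^{\frac12+\ii u}\nu'^{-\frac12-\ii u}\nu^{\frac12+\ii u}\bigr\|_2^2\,du\\
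\le D(\rho\|\nu)-D(\rho'\|\nu').
\end{multline}
\end{lemma}
\begin{proof}
Put $\Delta(X)=\rho X\nu^{-1}$ and $\Omega=\nu^{1/2}$, and define $\Delta',\Omega'$ in the same way from the marginals. The map $V(Y)=Y\nu'^{-1/2}\nu^{1/2}$ is an isometry with $V\Omega'=\Omega$ and $V^\dagger\Delta V=\Delta'$. Thus $w_s=(\Delta+s)^{-1}\Omega-V(\Delta'+s)^{-1}\Omega'$ satisfies
\[
\langle w_s,(\Delta+s)w_s\rangle=\langle\Omega,(\Delta+s)^{-1}\Omega\rangle-\langle\Omega',(\Delta'+s)^{-1}\Omega'\rangle .
\]
We have $D(\rho\|\nu)=\langle\Omega,\Delta\log\Delta\,\Omega\rangle$ and
\[
x\log x=\int_0^\infty\Bigl(\frac x{1+s}-1+\frac s{x+s}\Bigr)ds .
\]
The difference of relative entropies is therefore
\begin{multline*}
\int_0^\infty s\langle w_s,(\Delta+s)w_s\rangle\,ds\ge\int_0^\infty\|sw_s\|_2^2\,ds\\
=\int_0^\infty\Bigl\|\frac\Delta{\Delta+s}\Omega-V\frac{\Delta'}{\Delta'+s}\Omega'\Bigr\|_2^2ds .
\end{multline*}
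Substitute $s=e^y$. The function $y\mapsto e^{y/2}x/(x+e^y)$ has Fourier transform $\pi x^{1/2+\ii u}/\cosh\pi u$. By Plancherel's theorem the last integral equals
\[
\int\beta_0(u)\|\Delta^{1/2+\ii u}\Omega-V\Delta'^{1/2+\ii u}\Omega'\|_2^2\,du .
\]
Multiplying inside the norm by $\nu^{\ii u}$ from the right gives the claim.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $\sigma_1,\dots,\sigma_L$ be states on $B^n$ with mean $\nu$, where $|B|=b$. Suppose that $\sum_jI(M:B_j|B_{-j})\le\gamma n$ for a uniform label $M$. Then the $\sigma_m$ have purifications $\Psi_m\in B^nG$ whose mean $\Sigma=\frac1L\sum_m|\Psi_m\rangle\langle\Psi_m|$ satisfies
\begin{equation}
S(\Sigma)\le\DTC(\nu)+nf_b(\sqrt\gamma).
\end{equation}
\end{lemma}
\begin{proof}
By continuity and compactness we may assume that all $\sigma_m$ are invertible. Denote marginals on $B_{-j}$ by a subscript $-j$, and define
\[
\Psi_m=|\sigma_m^{\frac12+\ii u}\rangle,\qquad\Phi_{m,j}=|\sigma_{m,-j}^{\frac12+\ii u}\,\nu_{-j}^{-\frac12-\ii u}\nu^{\frac12+\ii u}\rangle .
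\]
These are unit vectors. The quantity $I(M:B_j|B_{-j})$ is the mean over $m$ of $D(\sigma_m\|\nu)-D(\sigma_{m,-j}\|\nu_{-j})$. By Lemma~\ref{lem:petz}, there is a single $u$ for which
\[
\sum_jx_j^2\le\gamma n,\qquad x_j:=\frac1L\sum_m\|\Psi_m-\Phi_{m,j}\| .
\]

The vector $\Phi_{m,j}$ arises by applying $Y=\sigma_{m,-j}^{1/2+\ii u}$, which acts on $B_{-j}$, to a vector independent of $m$. Its marginal on $B_jG$ is thus a fixed linear function of $Y^\dagger Y=\sigma_{m,-j}$. Averaging over $m$ has the same effect as taking $Y=\nu_{-j}^{1/2+\ii u}$, which produces the vector $|\nu^{1/2+\ii u}\rangle$.

It follows that $\Sigma_{B_jG}$ is within trace distance $x_j$ of the marginal of this purification of $\nu$. For that pure state, $S(B_j|G)=-S(B_j|B_{-j})_\nu$. Since $\Sigma_G=\nu^T$, strong subadditivity and \eqref{eq:afw} yield
\begin{align*}
S(\Sigma)&\le S(\nu)+\sum_jS(B_j|G)_\Sigma\\
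&\le S(\nu)-\sum_jS(B_j|B_{-j})_\nu+\sum_jf_b(x_j).
\end{align*}
The concavity of $f_b$ completes the proof.
\end{proof}

\subsection{From exponentially small to fixed errors}\label{ssec:capacity}

\begin{theorem}\label{thm:main}
Let $\cN$ be strictly dominated. For every $\epsilon>0$ there is $\lambda>0$ such that
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\log N(n,\lambda,\lambda)\le\chi(\cN)+3\epsilon .
\end{equation}
Consequently, $\CID(\cN)=\CID^{\rm sim}(\cN)=C(\cN)=\chi(\cN)$.
\end{theorem}
\begin{proof}
Write $\cN=(1-\delta)\cN_0+\delta\,\omega\Tr(\cdot)$ with $\cN_0$ dominated. We can make $\delta$ arbitrarily small by moving part of the second term into $\cN_0$, which is a post-processing. Then $\cN_0$ approaches $\cN$, so we may assume $\chi_0:=\chi(\cN_0)\le\chi(\cN)+\epsilon$.

For $\tau\in[1-\delta,1]$, the lossy channel $\cN_0^{(\tau)}$ is dominated and has Holevo information at most $\chi_0$. Also, $\cN$ is a post-processing of it. An ID code for $\cN$ is therefore one for $\cN_0^{(\tau)}$, with the same code words and errors.

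Let $b=|B|+1$, and choose $\gamma>0$ with $f_b(\sqrt{\gamma/\delta})\le\epsilon$. Split the code into classes by applying Lemma~\ref{lem:coarse} to $\cN_0$. Fix one class, and let $I(\tau)$ be the Holevo information of its uniform ensemble through $n$ uses of $\cN_0^{(\tau)}$. This is the expectation of $I(M:B_{\mathcal S})$, computed for $\cN_0$, over a random set $\mathcal S$ that contains each site independently with probability $\tau$. Differentiating,
\[
\tau\frac{dI}{d\tau}=\sum_jI(M:B_j|B_{-j}),
\]
where the right-hand side is evaluated for $\cN_0^{(\tau)}$. As $I(1-\delta)\ge0$ and $I(1)\le\gamma n$, this sum is at most $\gamma n/\delta$ for some $\tau\in[1-\delta,1]$.

Fix such a $\tau$. Lemmas~\ref{lem:roots} and \ref{lem:dom}(c) provide purifications $\Psi_m$ of the outputs in the class with $S(\Sigma)\le n(\chi_0+\epsilon)$. Let $\Pi$ project onto the eigenvalues of $\Sigma$ that are at least $e^{-n(\chi_0+2\epsilon)}$. Its rank $R$ is at most $e^{n(\chi_0+2\epsilon)}$. By Markov's inequality,
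\[
\Tr\Sigma\Pi\ge\frac{\epsilon}{\chi_0+2\epsilon}=:2w .
\]
Hence at least a fraction $w$ of the class has $\|\Pi\Psi_m\|^2\ge w$.

Cover the unit ball of the range of $\Pi$ by at most $(9/\sqrt w)^{2R}$ balls of radius $\sqrt w/4$. Suppose that $L$ of these messages have $\Pi\Psi_m$ in the same ball. Their projections are within $\sqrt w/2$ of one another, so
\[
\Bigl\|\sum_m\Psi_m\Bigr\|\ge\Bigl\|\sum_m\Pi\Psi_m\Bigr\|\ge L\sqrt w/2 .
\]
However, the ID tests bound the fidelity of distinct outputs, so $|\langle\Psi_m|\Psi_{m'}\rangle|\le2\sqrt\lambda$. Thus $L^2w/4\le L+2\sqrt\lambda\,L^2$. For $\lambda=(w/16)^2$ this gives $L\le8/w$.

Each class therefore has at most $8w^{-2}(9/\sqrt w)^{2R}$ members, and
\[
\log N\le e^{n(\chi_0+\epsilon)}+2e^{n(\chi_0+2\epsilon)}\log\frac9{\sqrt w}+\log\frac8{w^2}.
\]
This proves the converse. The matching lower bound is \eqref{eq:known} together with Lemma~\ref{lem:dom}(b).
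\end{proof}

\section{Discussion: dominated channels that preserve entanglement}\label{sec:discussion}

It remains to show that Definition~\ref{def:dom} reaches well beyond channels that factor through a measurement. We give a sufficient condition in \ref{ssec:criterion} and apply it in \ref{ssec:examples}.

\subsection{A criterion for domination}\label{ssec:criterion}

The idea is that every observable of the output should have an unbiased estimator, based on the measurement outcome, with no larger second moment. Below, $\cZ^\dagger(g)=\sum_zg(z)M_z$, and all maps act as the identity on $F$.

\begin{lemma}\label{lem:criterion}
Let $\Gamma$ be a linear, Hermiticity-preserving map from operators on $B$ to functions of the outcome of $\cZ$, with $\cZ^\dagger\circ\Gamma=\cN^\dagger$. Let $0<\tau\le1$, and suppose that for all $F$ and all operators $Y$ on $BF$,
\begin{equation}\label{eq:criterion}
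\tau\,\cZ^\dagger\bigl(\Gamma(Y)^\dagger\Gamma(Y)\bigr)\le\cN^\dagger(Y^\dagger Y).
\end{equation}
Then $\cZ$ dominates $\cN^{(\tau)}$.
\end{lemma}
\begin{proof}
We use the representation of Lesniewski and Ruskai \cite{LR}, in its variational form: $D(\rho\|\sigma)=\int_0^\infty(1+s)^{-2}Q_s\,ds$, where
\[
Q_s=\sup_O\bigl\{2\operatorname{Re}\Tr O^\dagger(\rho-\sigma)-\Tr\sigma OO^\dagger-s\Tr\rho\,O^\dagger O\bigr\}.
\]
Outputs of $\cN^{(\tau)}$ are block diagonal with respect to the flag. For them it suffices to consider $O=(\one\ox y+Y)\oplus y$, where $y$ acts on $F$. For the outputs of $\cZ$ we take $O'=y+\tau\Gamma(Y)$. Both operators are pulled back to $\one\ox y+\tau\cN^\dagger(Y)$ on the input, so the linear terms agree. Furthermore,
\begin{multline*}
\cN^{(\tau)\dagger}(O^\dagger O)-\cZ^\dagger(O'^\dagger O')\\
=\tau\cN^\dagger(Y^\dagger Y)-\tau^2\cZ^\dagger\bigl(\Gamma(Y)^\dagger\Gamma(Y)\bigr)\ge0 .
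\end{multline*}
The same holds for $OO^\dagger$, by applying \eqref{eq:criterion} to $Y^\dagger$. So each $Q_s$ is at least as large for $\cZ$ as for $\cN^{(\tau)}$.
\end{proof}

\subsection{Lossy and depolarizing channels}\label{ssec:examples}

The lossy channel $\cN^{(\tau)}$, $\tau>0$, breaks entanglement only if $\cN$ does. The next statement nevertheless applies to channels $\cN$ arbitrarily close to the identity.

\begin{corollary}\label{cor:lossy}
For every channel $\cN$ with positive definite Choi matrix there is $\tau_0>0$ such that
\begin{equation}
\CID(\cN^{(\tau)})=\tau\chi(\cN)\qquad\text{for all }0<\tau<\tau_0 .
\end{equation}
\end{corollary}
\begin{proof}
Take $\cZ$ informationally complete, so that a map $\Gamma$ with $\cZ^\dagger\circ\Gamma=\cN^\dagger$ exists. Expand $Y=\sum_aX_a\ox y_a$ in an orthonormal basis of operators on $B$. Both sides of \eqref{eq:criterion} have the form $\sum_{a,a'}G_{aa'}\ox y_a^\dagger y_{a'}$, with fixed block matrices $G$.

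For the right-hand side, $G_{aa'}=\cN^\dagger(X_a^\dagger X_{a'})$. This block matrix is positive definite, since $\cN$ minus a small multiple of $\one\Tr(\cdot)$ is completely positive. Hence \eqref{eq:criterion} holds for some $\tau_0\in(0,1]$. For $\tau<\tau_0$, the channel $\cN^{(\tau)}$ is a mixture of $\cN^{(\tau_0)}$ and $|e\rangle\langle e|\Tr(\cdot)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:depol}
Let $\cD_\eta(\rho)=\eta\rho+(1-\eta)\one/d$ on $\mathbb C^d$, with $0\le\eta<1$, and let $0<\tau\le1$. If
\begin{equation}\label{eq:range}
\eta+\frac{2d(d+1)}{d+2}\,\tau\eta^2<1,
\end{equation}
then $\CID(\cD_\eta^{(\tau)})=\CID^{\rm sim}(\cD_\eta^{(\tau)})=\tau\chi(\cD_\eta)$. Here $\chi(\cD_\eta)=\log d-S(\cD_\eta(|0\rangle\langle0|))$.
\end{example}
\begin{proof}
Let $\{w_z,\phi_z\}$ be a finite weighted ensemble of pure states with the same first three moments as the Haar measure. It exists by Carath\'eodory's theorem. Put $M_z=d\,w_z|\phi_z\rangle\langle\phi_z|$. Define $\Gamma(\one)=1$, and $\Gamma(X)(z)=\eta(d+1)\langle\phi_z|X|\phi_z\rangle$ for traceless $X$. The Haar moments give $\cZ^\dagger\circ\Gamma=\cD_\eta^\dagger$. With $c=\eta^2(d+1)/(d+2)$, they also give, for traceless $X$ and $X'$,
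\[
\cZ^\dagger\bigl(\Gamma(X)\Gamma(X')\bigr)=c\,\bigl(\Tr(XX')\one+XX'+X'X\bigr).
\]

Write $Y=\one\ox y_0+Y_0$ and $Y_0=\sum_aX_a\ox y_a$, with $X_a$ Hermitian, traceless and orthonormal. Set
\[
T=\one\ox\sum_ay_a^\dagger y_a,\qquad T'=\sum_{a,a'}X_{a'}X_a\ox y_a^\dagger y_{a'} .
\]
The map $X\mapsto\Tr(X)\one-X^T$ is completely positive. Applying it to the first factor of $\sum_{a,a'}X_a^TX_{a'}^T\ox y_a^\dagger y_{a'}\ge0$ shows $T'\le T$. The right-hand side of \eqref{eq:criterion} minus the left-hand side equals
\begin{multline*}
(1-\tau)(\one\ox y_0+\eta Y_0)^\dagger(\one\ox y_0+\eta Y_0)\\
+\bigl(\eta-\tau c-(1-\tau)\eta^2\bigr)Y_0^\dagger Y_0+\Bigl(\frac{1-\eta}d-\tau c\Bigr)T-\tau c\,T' .
\end{multline*}
The coefficient of $Y_0^\dagger Y_0$ is non-negative because $c\le\eta^2\le\eta$. The last two terms have a non-negative sum if $(1-\eta)/d\ge2\tau c$, which follows from \eqref{eq:range}. So $\cD_\eta^{(\tau)}$ is dominated.

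Condition \eqref{eq:range} still holds for $\eta/(1-\delta)$ if $\delta$ is small. Since
\[
\cD^{(\tau)}_\eta=(1-\delta)\cD^{(\tau)}_{\eta/(1-\delta)}+\delta\,\cD_0^{(\tau)},
\]
and $\cD_0^{(\tau)}$ has constant output, the domination is strict.
\end{proof}

For qubits, \eqref{eq:range} reads $\eta+3\tau\eta^2<1$, which is \eqref{eq:headline} with $p=1-\eta$. Without loss, it holds for $p>(7-\sqrt{13})/6$. In that range we remove both the product-measurement restriction and the simultaneity restriction from the capacity formula of \cite{YBD}. For large $d$ and $\tau=1$, the range extends to $\eta\sim1/\sqrt{2d}$, whereas $\cD_\eta$ breaks entanglement only for $\eta\le1/(d+1)$.

\section{Conclusions}\label{sec:conclusions}

We have determined the identification capacity of strictly dominated channels. For them, entangled code words and incompatible tests bring no advantage, although the channels themselves can preserve entanglement. As in \cite{CDBW}, treating the error exponent as a free parameter separates two questions. At a positive exponent, the problem reduces to a classical input alphabet of size $\exp(\mathrm{poly}(n))$. The passage to fixed errors is then a Euclidean covering of square roots, whose dimension is controlled by the dual total correlation.

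Several questions remain open. Theorem~\ref{thm:main} is a weak converse, since the admissible error depends on the gap to capacity. For channels that are dominated but not strictly so, we only have Theorem~\ref{thm:stein}.

For the qubit depolarizing channel without loss, $\CID=C_E$ below the hashing threshold $p\approx0.252$ \cite{HW,Singh2}, and we have shown $\CID=\chi$ above $p\approx0.566$. The interval between them is not settled here. Neither is the pure erasure channel at high loss, which is the boundary case $p=0$ of \eqref{eq:headline}. It is natural to conjecture that $\CID=C$ for all antidegradable channels. A proof would need a substitute for Theorem~\ref{thm:inputs} that does not rely on a dominating measurement.

\end{document}
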